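\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introsig}{Theorem \ref{thm:sigdif}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\os}{Ozsv\'ath and Szab\'o}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HFhat}{\widehat{HF}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfe}{\mathfrak{e}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfu}{\mathfrak{u}}

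\title[The signature obstruction to band surgery]{A short proof of the signature obstruction to band surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore and Vazquez showed that a band surgery between quasi-alternating knots of equal square-free determinant changes the signature by $0$ or $\pm 8$. They deduced this from a theorem on the $d$-invariants of L-spaces related by a distance one surgery. We give a short proof of both results that uses neither knot Floer homology nor the mapping cone formula. The homological step is a dimension count modulo each prime. The Floer-theoretic step is linear algebra in two exact triangles whose terms have dimension at most three.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{band surgery} on a knot in the three-sphere is specified by an embedded rectangle that meets the knot in two opposite sides. The operation trades those two sides for the other two. We consider the case where the result is again a knot, so that the surgery is \emph{non-coherent}. Such a move can change the signature by an arbitrarily large amount. Moore and Vazquez \cite{MV} discovered that under suitable hypotheses on the two knots it hardly has any freedom.

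\begin{introsig}[Moore--Vazquez]
If a band surgery relates two quasi-alternating knots $K$ and $K'$ whose determinants are equal and square-free, then $|\sigma(K)-\sigma(K')|\in\{0,8\}$.
\end{introsig}

Passing to branched double covers reduces this to the main theorem of \cite{MV}, which concerns the correction terms, or $d$-invariants, of \os~\cite{OS:Absolutely}.

\begin{intromain}[Moore--Vazquez]
Let $Y$ and $Y'$ be L-spaces related by a distance one surgery. Assume that $H_1(Y)\cong H_1(Y')$, and that this group is a direct sum of cyclic groups of odd square-free order. Then the unique self-conjugate $\spinc$ structures $\mft$ on $Y$ and $\mft'$ on $Y'$ satisfy
\[
	|d(Y,\mft)-d(Y',\mft')|\in\{0,2\}.
\]
\end{intromain}

The purpose of this note is to simplify the proof. The argument in \cite{MV} has two parts. The first shows that the surgery is $\pm1$-surgery on a null-homologous knot. It is adapted from Lidman and Moore \cite{LM}, and uses the rational longitude and the Smith normal forms of two presentation matrices. The second part identifies the change in $d$ with twice the knot Floer invariant $V_0$, by the formula of Ni and Wu \cite{NiWu}. It then bounds $V_0$ using Rasmussen's inequalities \cite{Rasmussen} and the mapping cone formula \cite{OS:Rational}. We are not aware of another proof. The later $d$-invariant formulas of Wu and Yang \cite{WY} for surgeries between L-spaces also rest on the mapping cone.

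We keep the division into two parts and replace both arguments. For the first, comparing homology modulo a prime shows that the class of the surgery curve is divisible by every prime, and hence is zero. For the second, say that $Y'$ is $+1$-surgery, and put $D=d(Y,\mft)-d(Y',\mft')$. We bring in the $+2$- and $+3$-surgeries on the same knot. Conjugation acts trivially on the relevant part of the Floer homology of the $+2$-surgery, and as a result the exact triangle determines three differences of $d$-invariants. The inequality for negative definite cobordisms, applied twice, then says that $D$ and $2-D$ are both non-negative even integers. The only Floer-theoretic inputs are the general properties of closed three-manifolds and cobordisms listed in section \ref{sec:hfback}.

\textbf{Related arguments.} The idea of cancelling conjugate $\spinc$ structures in an exact triangle (Lemma \ref{lem:cancel}) is not new. We take it from Lisca and Owens \cite[Section 3]{LO}, who trace it to \cite{LS, Stipsicz}. Lidman, Moore and Vazquez \cite[Section 2.3]{LMV} obtain the same shift by $1/4$ for spin cobordisms between L-spaces from Lin's $\mathrm{Pin}(2)$-monopole Floer homology \cite{Lin}. Lee \cite{Lee} has recently applied the negative definite inequality to cobordisms between Dehn fillings in order to study cosmetic crossings and bandings. When the order of $H_1(Y)$ is square-free, the linking form gives another quick route to the homological step; see \cite[Section 2]{Lee}. That route does not cover groups such as $\Z/p\oplus\Z/p$, which Theorem \ref{thm:main} allows.

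\textbf{Organization.} Section \ref{sec:prelims} contains the homological step and describes the cobordisms we need. Theorem \ref{thm:main} is proved in section \ref{sec:hf}. In section \ref{sec:band} we deduce Theorem \ref{thm:sigdif} and its application to torus knots, and observe that the knot $8_{19}$, left open in \cite{MV}, is covered as well.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Homological preliminaries}
All manifolds are oriented, and singular homology has integer coefficients unless others are shown. Let $K$ be a knot in a rational homology sphere $Y$, with exterior $M$ and meridian $\mu$. Write $M(\beta)$ for the Dehn filling along a slope $\beta$. The surgery from $Y=M(\mu)$ to $M(\beta)$ has \emph{distance one} if $\beta$ meets $\mu$ once. In that case $\beta$ is isotopic to $K$ in $Y$, and $\mu$ is isotopic to the core of the filling torus in $M(\beta)$.

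If $K$ is null-homologous, with Seifert longitude $\lambda$, the distance one surgeries are the manifolds $Y_n=M(n\mu+\lambda)$. We then have $H_1(M)\cong\Z\oplus H_1(Y)$ and $H_1(Y_n)\cong\Z/n\oplus H_1(Y)$, with $\mu$ generating the first summand of each.

\begin{lemma}
\label{lem:surg}
Let $H_1(Y)$ be a direct sum of cyclic groups of square-free order. If a distance one surgery on $K$ gives a manifold $Y'$ with $H_1(Y')\cong H_1(Y)$, then $K$ is null-homologous and $Y'=Y_{\pm1}$.
\end{lemma}

\begin{proof}
Write $Y'=M(\beta)$ and fix a prime $p$. The vector spaces
\[
	H_1(Y;\Z/p)=H_1(M;\Z/p)/\langle\mu\rangle
	\qquad\text{and}\qquad
	H_1(Y';\Z/p)=H_1(M;\Z/p)/\langle\beta\rangle
\]
have the same dimension, so the subspaces $\langle\mu\rangle$ and $\langle\beta\rangle$ do too. Both subspaces lie in the image of $H_1(\partial M;\Z/p)$, which is one-dimensional by Poincar\'e duality (``half lives, half dies''). Hence $\langle\mu\rangle=\langle\beta\rangle$, and $[K]=[\beta]$ vanishes in $H_1(Y;\Z/p)=H_1(Y)/pH_1(Y)$.

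Thus $[K]\in H_1(Y)$ is divisible by every prime. As $H_1(Y)$ is a direct sum of groups of prime order, $[K]=0$. So $Y'=Y_n$ for some $n$, and comparing the orders of the homology groups gives $n=\pm1$.
\end{proof}

\subsection{$\spinc$ structures and surgery cobordisms}
\label{sec:cob}
Suppose now that $K$ is null-homologous, that $H_1(Y)$ has odd order, and that $n\geq1$. Recall that a $\spinc$ structure is self-conjugate exactly when its first Chern class vanishes. Every three-manifold has such a structure, and any two differ by an element of order at most two in $H^2$. Since $H^2(M)\cong H_1(M,\partial M)\cong H_1(Y)$ has odd order, the self-conjugate structure $\mft$ on $Y$ restricts to the only self-conjugate structure on $M$.

Let $S_n$ be the set of $\spinc$ structures on $Y_n$ that agree with $\mft$ on $M$. By the last paragraph it contains a self-conjugate structure $\mfs$. For any Dehn filling, the kernel of the restriction to $H^2(M)$ is generated by the Poincar\'e dual of the core of the filling torus. Therefore $\mft$ is the only extension of $\mft|_M$ to $Y$, while
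\[
	S_n=\{\mfs+i\,\PD[\mu] : i\in\Z/n\},
\]
with conjugation acting by $i\mapsto-i$. In particular we may write
\[
	S_1=\{\mft'\},\qquad S_2=\{\mfa,\mfb\},\qquad S_3=\{\mfc,\mfe,\bar\mfe\},
\]
where $\mft',\mfa,\mfb,\mfc$ are self-conjugate and $\mfe\neq\bar\mfe$. Adding $\PD[\mu]$ interchanges $\mfa$ and $\mfb$.

Attaching a two-handle to $Y_n\times[0,1]$ along $\mu$, with framing $0$ or $-1$ relative to $\partial M$, gives cobordisms
\[
	W_n\colon Y_n\to Y \qquad\text{and}\qquad X_n\colon Y_n\to Y_{n+1},
\]
respectively. We attach the handle inside the filling torus, so that each cobordism contains $M\times[0,1]$. In either one, let $C$ be the core disk of the handle, extended by an annulus so that $\partial C=\mu\subset Y_n\times\{0\}$. The class $\PD[C]$ restricts to $\pm\PD[\mu]$ on the incoming end and to zero on the outgoing end.

In $Y_n$, the cycle $n\mu$ bounds the meridian disk of the filling torus minus a Seifert surface for $K$. A parallel copy of $\mu$ in $M$ misses the disk and meets the Seifert surface once positively. Its rational linking number with $\mu$ is therefore $-1/n$. Adding the framing gives the rational square of $\PD[C]$:
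\begin{equation}
\label{eq:core}
	\PD[C]^2=-\frac1n \ \text{ in } W_n,
	\qquad\qquad
	\PD[C]^2=-1-\frac1n \ \text{ in } X_n.
\end{equation}
Both cobordisms have $b_2=1$, so both are negative definite.

\begin{lemma}
\label{lem:notboth}
No $\spinc$ structure on $Y_2$ has self-conjugate extensions over both $W_2$ and $X_2$.
\end{lemma}

\begin{proof}
Since $H^1(Y_2)=0$, two such extensions would glue to a $\spinc$ structure on $-W_2\cup_{Y_2}X_2$ with $c_1=0$. But $c_1$ is characteristic, and the two core disks form a sphere of self-intersection $-1$.
\end{proof}

\section{Heegaard Floer invariants and the proof of Theorem \ref{thm:main}}
\label{sec:hf}

\subsection{Heegaard Floer background}
\label{sec:hfback}
Floer homology is taken over $\F=\Z/2$, and we shorten $d(Z,\mfs)$ to $d(\mfs)$. In this subsection $Z$ and $Z'$ are rational homology spheres, and $W\colon Z\to Z'$ is a negative definite cobordism consisting of one two-handle. We use four standard results of \os.

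\begin{enumerate}
\item[(F1)] The group $\HFhat(Z)$ is the direct sum of the $\Q$-graded groups $\HFhat(Z,\mfs)$, and each of these is nonzero \cite[Proposition 5.1]{OS:Properties}. The manifold $Z$ is an \emph{L-space} if they are all one-dimensional. Whenever $\HFhat(Z,\mfs)$ is one-dimensional, we write $x_\mfs$ for its generator, which has grading $d(\mfs)$. Reversing orientation preserves L-spaces and negates $d$ \cite[Section 4]{OS:Absolutely}.

\item[(F2)] Each $\mfu\in\spinc(W)$ induces a map $F_{W,\mfu}\colon\HFhat(Z,\mfu|_Z)\to\HFhat(Z',\mfu|_{Z'})$ of degree $(c_1(\mfu)^2+1)/4$. Finitely many of these maps are nonzero, and their sum is denoted $F_W$. There are conjugation isomorphisms $J\colon\HFhat(Z,\mfs)\to\HFhat(Z,\bar\mfs)$, and they satisfy $J\circ F_{W,\mfu}=F_{W,\bar\mfu}\circ J$. See \cite[Section 3 and Theorem 7.1]{OS:Triangles}.

\item[(F3)] For every $\mfu\in\spinc(W)$,
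\[
	d(\mfu|_{Z'})-d(\mfu|_Z)-\frac{c_1(\mfu)^2+1}{4}\ \in\ 2\Z_{\geq0}.
\]
Indeed, $\mfu$ induces an isomorphism on $HF^\infty$ \cite[Proposition 9.4]{OS:Absolutely}. So the bottom of the tower in $HF^+(Z',\mfu|_{Z'})$ is the image of an element of the tower in $HF^+(Z,\mfu|_Z)$, and that tower occupies the gradings $d(\mfu|_Z)+2\Z_{\geq0}$.

\item[(F4)] In the notation of section \ref{sec:cob}, there is an exact triangle
\[
	\cdots\longrightarrow\HFhat(Y)\longrightarrow\HFhat(Y_n)\xrightarrow{\ F_{X_n}\ }\HFhat(Y_{n+1})\xrightarrow{\ F_{W_{n+1}}\ }\HFhat(Y)\longrightarrow\cdots,
\]
in which the unlabelled map is induced by the trace of $n$-surgery on $K$. See \cite[Section 9]{OS:Properties} and \cite[Sections 2 and 4]{OS:Branched}.
\end{enumerate}

The next lemma isolates the cancellation argument used in \cite[Section 3]{LO}.

\begin{lemma}
\label{lem:cancel}
Let $\mfs\in\spinc(Z)$ and $\mfs'\in\spinc(Z')$ be self-conjugate, with one-dimensional Floer groups. If $x_{\mfs'}$ appears in $F_W(x_\mfs)$, then some self-conjugate $\mfu\in\spinc(W)$ restricts to $\mfs$ and $\mfs'$, and $d(\mfs')=d(\mfs)+\frac14$.
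\end{lemma}

\begin{proof}
The set of $\mfu$ that restrict to $\mfs$ and $\mfs'$ and have $F_{W,\mfu}\neq0$ has odd cardinality. By (F2), conjugation is an involution of this set, so it fixes some $\mfu$. Then $c_1(\mfu)=0$, and the nonzero map $F_{W,\mfu}$ has degree $\frac14$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We begin with $+1$-surgery. The L-space hypothesis is needed only in the self-conjugate $\spinc$ structures.

\begin{proposition}
\label{prop:plusone}
Let $K$ be a null-homologous knot in $Y$, where $H_1(Y)$ has odd order. If $\HFhat(Y,\mft)$ and $\HFhat(Y_1,\mft')$ are one-dimensional, then $D=d(\mft)-d(\mft')$ is $0$ or $2$.
\end{proposition}

\begin{proof}
Put $A_n=\bigoplus_{\mfs\in S_n}\HFhat(Y_n,\mfs)$. The three cobordisms in (F4) contain $M\times[0,1]$, so the triangle splits according to the restriction of $\spinc$ structures to $M$. The summand belonging to $\mft|_M$ has terms $A_n$, $A_{n+1}$ and $\F x_\mft$. Thus $\dim A_{n+1}\leq\dim A_n+1$. We also have $\dim A_1=1$, and $\dim A_n\geq n$ by (F1). Hence $A_n$ has dimension $n$, with basis $\{x_\mfs:\mfs\in S_n\}$, and each triangle is a short exact sequence. For $n=1$ and $n=2$ these sequences are
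\begin{gather}
	0\longrightarrow\langle x_{\mft'}\rangle\xrightarrow{\ F_{X_1}\ }\langle x_\mfa,x_\mfb\rangle\xrightarrow{\ F_{W_2}\ }\langle x_\mft\rangle\longrightarrow0, \label{eq:first}\\
	0\longrightarrow\langle x_\mfa,x_\mfb\rangle\xrightarrow{\ F_{X_2}\ }\langle x_\mfc,x_\mfe,x_{\bar\mfe}\rangle\xrightarrow{\ F_{W_3}\ }\langle x_\mft\rangle\longrightarrow0. \label{eq:second}
\end{gather}

By \eqref{eq:first}, we may name $\mfa$ and $\mfb$ so that $F_{W_2}(x_\mfb)=x_\mft$. Then $F_{X_1}(x_{\mft'})$ is neither $0$ nor $x_\mfb$, so $x_\mfa$ appears in it. Applying Lemma \ref{lem:cancel} to both maps, we obtain a self-conjugate structure $\mfu_W$ on $W_2$ that restricts to $\mfb$ and $\mft$, and the equalities
\begin{equation}
\label{eq:ab}
	d(\mfb)=d(\mft)-\tfrac14,\qquad\qquad d(\mfa)=d(\mft')+\tfrac14.
\end{equation}

Next consider \eqref{eq:second}. Since $J$ fixes $x_\mfa$ and $x_\mfb$, the image of $F_{X_2}$ lies in the subspace $\langle x_\mfc,\,x_\mfe+x_{\bar\mfe}\rangle$ fixed by $J$. The image is two-dimensional, so it contains $x_\mfc$. Hence $x_\mfc$ appears in $F_{X_2}(x_\mfa)$ or in $F_{X_2}(x_\mfb)$. In the second case Lemma \ref{lem:cancel} would give $\mfb$ a self-conjugate extension over $X_2$, which together with $\mfu_W$ contradicts Lemma \ref{lem:notboth}. So the first case holds. Lemma \ref{lem:cancel} gives a self-conjugate structure $\mfu_X$ on $X_2$ that restricts to $\mfa$ and $\mfc$, and
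\begin{equation}
\label{eq:c}
	d(\mfc)=d(\mfa)+\tfrac14=d(\mft')+\tfrac12.
\end{equation}

Finally, add $\PD[C]$ to $\mfu_W$ and to $\mfu_X$. This interchanges $\mfa$ and $\mfb$ on $Y_2$, does nothing on the outgoing end, and changes $c_1$ from $0$ to $2\,\PD[C]$. By \eqref{eq:core}, we obtain a $\spinc$ structure on $W_2$ from $\mfa$ to $\mft$ with $c_1^2=-2$, and one on $X_2$ from $\mfb$ to $\mfc$ with $c_1^2=-6$. Apply (F3) to each, and substitute \eqref{eq:ab} and \eqref{eq:c}. We find that
\[
	d(\mft)-d(\mfa)+\tfrac14=D
	\qquad\text{and}\qquad
	d(\mfc)-d(\mfb)+\tfrac54=2-D
\]
are both non-negative even integers. Therefore $D$ is $0$ or $2$.
\end{proof}

\begin{theorem}[Moore--Vazquez \cite{MV}]
\label{thm:main}
Let $Y$ and $Y'$ be L-spaces related by a distance one surgery. Assume that $H_1(Y)\cong H_1(Y')$, and that this group is a direct sum of cyclic groups of odd square-free order. Then the unique self-conjugate $\spinc$ structures $\mft$ on $Y$ and $\mft'$ on $Y'$ satisfy
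\[
	|d(Y,\mft)-d(Y',\mft')|\in\{0,2\}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:surg}, $Y'$ is $\pm1$-surgery on a null-homologous knot in $Y$. Reversing the orientations of $Y$ and $Y'$ negates the surgery coefficient and both $d$-invariants. So we may assume that the coefficient is $+1$, and Proposition \ref{prop:plusone} applies.
\end{proof}

\begin{example}
Both values occur for $Y=S^3$. The invariants $d(\mft'),d(\mfa),d(\mfb),d(\mfc)$ are $0,\frac14,-\frac14,\frac12$ for the unknot, and $-2,-\frac74,-\frac14,-\frac32$ for the right-handed trefoil. Thus each of the two inequalities at the end of the proof of Proposition \ref{prop:plusone} is sharp. For comparison with \cite{MV}, in the language of knot Floer homology the first equality in \eqref{eq:ab} says that $V_1=0$, and the two inequalities correspond to $V_0\geq0$ and to Rasmussen's $V_0\leq V_1+1$.
\end{example}

\section{Band surgery and chirally cosmetic bandings}
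\label{sec:band}

\subsection{The signature obstruction}
The passage from three-manifolds to knots is the same as in \cite{MV}, and we include it for completeness. Let $\Sigma(K)$ be the double cover of $S^3$ branched along a knot $K$. Its first homology has odd order $\det(K)$. By the Montesinos trick \cite{Montesinos}, a band surgery from $K$ to $K'$ lifts to a distance one surgery from $\Sigma(K)$ to $\Sigma(K')$.

The \emph{quasi-alternating} links form the smallest class that contains the unknot, and that contains $L$ whenever it contains the two resolutions $L_0,L_1$ at some crossing of $L$ and $\det(L)=\det(L_0)+\det(L_1)$. Alternating knots belong to this class. If $K$ is quasi-alternating, then $\Sigma(K)$ is an L-space \cite[Proposition 3.3]{OS:Branched}, and its self-conjugate $\spinc$ structure satisfies
\begin{equation}
\label{eq:sig}
	\sigma(K)=-4\,d(\Sigma(K),\mft).
\end{equation}
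This identity is \cite[Theorem 1]{LO}. It was proved earlier by Manolescu and Owens for alternating knots and for all knots with at most nine crossings \cite[Theorems 1.2 and 1.3]{MO}.

\begin{corollary}[Moore--Vazquez \cite{MV}]
\label{cor:sigdif}
Suppose that a band surgery relates the quasi-alternating knots $K$ and $K'$, and that $H_1(\Sigma(K))\cong H_1(\Sigma(K'))$ is a direct sum of cyclic groups of square-free order. Then $|\sigma(K)-\sigma(K')|\in\{0,8\}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to $\Sigma(K)$ and $\Sigma(K')$, and use \eqref{eq:sig}.
\end{proof}

An abelian group of square-free order is cyclic, so the theorem stated in the introduction is a special case.

\begin{theorem}[Moore--Vazquez \cite{MV}]
\label{thm:sigdif}
If a band surgery relates two quasi-alternating knots $K$ and $K'$ whose determinants are equal and square-free, then $|\sigma(K)-\sigma(K')|\in\{0,8\}$.
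\end{theorem}

\begin{example}
The quasi-alternating hypothesis was used only to know that the branched covers are L-spaces satisfying \eqref{eq:sig}. The knot $8_{19}=T(3,4)$ is set aside in \cite{MV} on the grounds that its branched double cover is not an L-space. However, this cover is the Brieskorn manifold $\Sigma(2,3,4)$, which is elliptic, and so it is an L-space by \cite[Proposition 2.3]{OS:Lens}. Equation \eqref{eq:sig} holds for $8_{19}$ by \cite[Theorem 1.3]{MO}. Hence Corollary \ref{cor:sigdif} and Theorem \ref{thm:sigdif} remain true if either or both of the knots is $8_{19}$ or its mirror image.
\end{example}

\subsection{Chirally cosmetic bandings}
A band surgery is \emph{chirally cosmetic} if it turns a knot into its mirror image.

\begin{corollary}[Moore--Vazquez \cite{MV}]
Let $m>1$ be odd and square-free. Then $T(2,m)$ has a chirally cosmetic banding if and only if $m=5$.
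\end{corollary}

\begin{proof}
The knot $T(2,m)$ and its mirror image are alternating of determinant $m$, and their signatures differ by $2(m-1)$. Theorem \ref{thm:sigdif} forces $m=5$. For this value a banding was found by Zekovi\'c \cite{Zekovic}.
\end{proof}

Using Casson--Gordon invariants, Livingston \cite{Livingston} has removed the square-free hypothesis from this corollary for all $m\neq9$.

\end{document}
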